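\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Rational lines on cubic threefolds and fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the smooth cubic threefolds over $\Q$ which contain a line over every completion of $\Q$, but no rational line, are Zariski dense in the moduli space. We also show that the equation of a general cubic fourfold is the difference of two symmetric determinants. From such an equation we construct a Brauer class on the Fano variety of lines. Over any number field this gives a Zariski dense set of cubic fourfolds whose Fano variety has geometric Picard number one and a transcendental obstruction to weak approximation.
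\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The classical counterexamples to the Hasse principle of Selmer \cite{Se} and of Cassels and Guy \cite{CaG} are a cubic curve and a cubic surface. Elsenhans and Jahnel \cite{EJ} have shown that such cubic surfaces are Zariski dense in their moduli space. One can ask the same questions for lines instead of points. Jahnel and Loughran \cite{JL} proved that the Hasse principle for lines fails for a Zariski dense set of cubic surfaces. In large dimension the question is empty, since by Brandes and Dietmann \cite{BrD} every smooth cubic hypersurface over $\Q$ of dimension at least $29$ contains a rational line. For the analogous problem over finite fields see Debarre, Laface and Roulleau \cite{DLR}.

In this paper we treat the dimensions three and four. These are the two cases in which the variety $F(X)$ of lines on a smooth cubic $X$ has positive dimension and is not rationally connected. It is a surface of general type in the first case and a hyperk\"ahler fourfold in the second.

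Special counterexamples are easy to write down, and are presumably known. Suppose that a hyperplane section of $X$ is a cone over a cubic $Y$ which violates the Hasse principle, as for $3x^3+4y^3+5z^3+u^2w+w^3=0$. The rulings of the cone give lines over all completions. A rational line would meet the cone in its vertex, so it would lie in the tangent hyperplane there and be a ruling, which is impossible. Cubics with such a section form a proper closed subset of the moduli space. Our first result (Theorem~\ref{thm3}) shows that no closed condition is needed.

\begin{Thm}\label{thmA}
The smooth cubic threefolds $X\subset\Ps^4_\Q$ with $F(X)(\Q)=\emptyset$ and $F(X)(\Q_v)\neq\emptyset$ for every place $v$ are Zariski dense in the space of all cubic threefolds.
\end{Thm}

A general cubic threefold has a hyperplane section with four nodes, that is, a Cayley cubic. The smooth locus of this surface has a classical \'etale double cover. We intersect a line with the section and perform a descent along this cover.

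For a very general cubic fourfold $F(X)$ is simply connected and has Picard number one \cite{BeDo}. Hence neither \'etale covers nor algebraic Brauer classes are available. Transcendental obstructions on $K3$ surfaces of degree two and Picard number one were found by Hassett, V\'arilly-Alvarado and Varilly \cite{HVV}, \cite{HV}. On certain moduli spaces of sheaves on $K3$ surfaces they were found by Addington, Antieau, Frei and Honigs \cite{AAFH}. Our second result (Theorem~\ref{thm4}) gives such an obstruction for a dense subset of a complete $20$-dimensional family.

\begin{Thm}\label{thmB}
Let $K$ be a number field. There is a Zariski dense set of smooth cubic fourfolds $X\subset\Ps^5_K$ such that $F(X)$ has a $K$-point, has geometric Picard number one, and carries a transcendental Brauer class of order two which obstructs weak approximation.
\end{Thm}

The Brauer class comes from writing the equation of $X$ as $\det M=\det M'$, with symmetric $3\times 3$ matrices $M$ and $M'$ of linear forms. We prove that this is possible for a general complex cubic fourfold (Proposition~\ref{dom4}).

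Two questions are not answered here. We prove Theorem~\ref{thmA} only over $\Q$, because the proof uses a very small residue field. For fourfolds we obstruct weak approximation only, and we do not know whether counterexamples to the Hasse principle are Zariski dense.

The paper is arranged as follows. Section~\ref{sec_geo} deals with lines on a cubic threefold containing a Cayley cubic. In Section~\ref{sec_moduli} we show that our two families of cubics dominate the moduli spaces. Theorem~\ref{thmA} is proved in Section~\ref{sec_descent} and Theorem~\ref{thmB} in Section~\ref{sec_brauer}. In Section~\ref{sec_example} we determine the lines on the explicit cubic over $\F_3$ which is used in the descent.

\subsection{Convention:} For a cubic hypersurface $X\subset\Ps^{n+1}_B$ over a scheme $B$ we denote by $F(X)$ the relative Fano scheme of lines. A set of cubics is called Zariski dense if the set of their equations, in all coordinate systems over the ground field, is Zariski dense in the space of cubic forms.

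\section{Geometry of Cayley sections}\label{sec_geo}

We use two standard facts about Fano schemes.

\begin{Prop}\label{fano}
\begin{enumerate}
\item Let $X\subset\Ps^{n+1}_B$ be a cubic hypersurface. Then $F(X)$ is smooth over $B$, of relative dimension $2n-4$, at every line which lies in the smooth locus of its fibre.
\item Let $X$ be a complex cubic threefold which is smooth, or whose only singularity is one ordinary double point. Then $F(X)$ is an irreducible surface.
\end{enumerate}
\end{Prop}
\begin{proof}
See \cite[Section 1]{AK} for (1) and \cite{CG} for (2).
\end{proof}

\begin{Def}
Put
\[ C=x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4,\qquad N=x_1x_2x_3x_4 .\]
The \emph{Cayley cubic} is the surface $S=\{C=0\}\subset\Ps^3$. The coordinate points $e_1,\dots,e_4$ are its \emph{nodes}, and the six lines joining them are its \emph{edges}. For a quadratic form $Q(x,w)$ in five variables we set
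\[ X_Q=\{C(x)+wQ(x,w)=0\}\subset\Ps^4 .\]
We identify $S$ with $X_Q\cap\{w=0\}$ and write $Q(e_i)$ for $Q(e_i,0)$.
\end{Def}

Besides the edges, $S$ contains the three lines $x_i+x_j=x_k+x_l=0$ with $\{i,j,k,l\}=\{1,2,3,4\}$, which we call the \emph{diagonals}. For each $i$ there is the identity
\begin{equation}\label{ident} x_iC=x_i^2\,\partial_iC+N. \end{equation}

\begin{Lem}\label{nodes}
Over any field the singular points of $S$ are the four nodes. If $Q(e_i)\neq0$ for all $i$, then $X_Q$ is smooth along $S$, and every line on $X_Q$ through a node is an edge.
\end{Lem}
\begin{proof}
At a singular point $N=0$ by \eqref{ident}, say $x_1=0$. Then $C=x_2x_3x_4=0$, say $x_2=0$, and finally $\partial_1C=x_3x_4=0$. So the point is a node. Conversely, the nodes are singular.

At $e_i$ the derivative of $C+wQ$ with respect to $w$ is $Q(e_i)$, and the other derivatives vanish. Hence $X_Q$ is smooth at $e_i$ with tangent hyperplane $w=0$, and a line on $X_Q$ through $e_i$ lies in $S$. The lines on $S$ through $e_4$ correspond to the common zeros of $x_1x_2+x_1x_3+x_2x_3$ and $x_1x_2x_3$ in $\Ps^2$. These are the three coordinate points.
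\end{proof}

The next proposition is the basis of the descent. It allows $X_Q$ to have bad reduction, and it allows residue characteristic two.

\begin{Prop}\label{parity}
Let $A$ be a discrete valuation ring with valuation $v$ and fraction field $L$. Let $Q$ have coefficients in $A$, and assume that all $Q(e_i)$ are units. Let $\ell\subset X_Q$ be a line over $L$ which meets $\{w=0\}$ in a single point $P$, and suppose that $N(P)\neq0$. Then $v(N(P))$ is even.
\end{Prop}
\begin{proof}
Scaling $P$ multiplies $N(P)$ by a fourth power, so we may take $P$ to be a primitive vector in $A^4$. Suppose first that the reduction $\overline{\ell}$ of $\ell$ is not an edge. By Lemma~\ref{nodes} the reduction of $P$ is then a smooth point of $S$. Hence some $\partial_iC(P)$ is a unit, and \eqref{ident} gives $v(N(P))=2v(x_i(P))$. Note that this argument applies to every discrete valuation ring.

Now suppose that $\overline{\ell}$ is an edge, say $w=x_1=x_2=0$. Let $R$ be the local ring at $\overline{\ell}$ of the Fano scheme of $X_Q$ over $A$. By Lemma~\ref{nodes} and Proposition~\ref{fano} it is regular of dimension three, and therefore factorial. The universal line over $R$ has the form
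\[ w=a_0x_3+b_0x_4,\qquad x_1=a_1x_3+b_1x_4,\qquad x_2=a_2x_3+b_2x_4 .\]
Let $P_R$ be the vector on it with $(x_3,x_4)=(b_0,-a_0)$, and put $D=N(P_R)\in R$. The line $\ell$ corresponds to a local homomorphism $\varphi:R\to A$. Since $\ell\not\subset\{w=0\}$, the vector $\varphi(P_R)$ is a non-zero multiple of $P$. In particular $D\neq0$.

Let $\mathfrak q\subset R$ be a prime of height one. The only edge in this chart of the Grassmannian is the one where all $a_i$ and $b_i$ vanish. The ideal generated by these six elements has quotient $A$, so it has height two and is not contained in $\mathfrak q$. Hence the first case applies to the universal line over $R_{\mathfrak q}$, and $D$ has even order at $\mathfrak q$. It follows that $D=ug^2$ with $u\in R^*$ and $g\in R$. Thus $v(\varphi(D))$ is even.
\end{proof}

\section{Moduli of cubic threefolds and fourfolds}\label{sec_moduli}

In this section the ground field is $\C$.

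\begin{Prop}\label{dom3}
A general cubic threefold is projectively equivalent to some $X_Q$.
\end{Prop}
\begin{proof}
We show that the map $(g,Q)\mapsto (C+wQ)\circ g$, with $g\in\GL_5$, has surjective differential at $(1,Q)$ whenever all $Q(e_i)\ne0$. The image contains all multiples of $w$. Modulo $w$ it contains the forms $x_j\partial_iC$ and $x_jQ(x,0)$.

The four forms $x_i\partial_iC=C-N/x_i$ span the squarefree cubic monomials. Modulo these monomials, the forms $x_1\partial_iC$ with $i=2,3,4$ are $x_1^2(x_3+x_4)$, $x_1^2(x_2+x_4)$ and $x_1^2(x_2+x_3)$. By symmetry we obtain all $x_j^2x_k$ with $j\neq k$. Modulo the monomials found so far, $x_jQ(x,0)$ equals $Q(e_j)x_j^3$.
\end{proof}

\begin{Prop}\label{dom4}
A general cubic form in six variables can be written as $\det M-\det M'$, where $M$ and $M'$ are symmetric $3\times3$ matrices of linear forms.
\end{Prop}
\begin{proof}
If the six entries of $M$ are linearly independent, then $M$ has rank one along a Veronese surface $V\subset\Ps^5$, and every Veronese surface arises in this way. The ideal of $V$ is generated by the $2\times2$ minors of $M$. So the differential of $M\mapsto\det M$ has as its image the space of cubics containing $V$, which has dimension $56-28=28$. It is therefore enough to find two Veronese surfaces which do not lie on a common cubic.

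We use coordinates $x_i,y_i$ with $i\in\Z/3$, and take
\[ V:\ x_i=u_i^2,\ \ y_i=u_{i+1}u_{i+2},\qquad\qquad V':\ x_i=2u_iu_{i+1},\ \ y_i=u_i^2 .\]
Let $G$ be a cubic vanishing on $V$ and $V'$, and write $[m]$ for the coefficient of a monomial $m$ in $G$. Denote by $(abc)$ the equation saying that $u_1^au_2^bu_3^c$ has coefficient zero in $G|_V$, and by $(abc)'$ the same equation for $V'$. Each conclusion below also holds after a cyclic shift of the indices.

The equations $(600)$, $(501)$, $(510)$, $(600)'$, $(510)'$, $(150)'$ read
\[ [x_1^3]=[x_1^2y_2]=[x_1^2y_3]=[y_1^3]=[x_1y_1^2]=[x_1y_2^2]=0 .\]
Then $(402)$, $(330)$, $(402)'$, $(330)'$ give
\[ [x_1^2x_3]=[x_1x_2y_3]=[y_1^2y_3]=[x_1y_1y_2]=0 .\]
Next let $(g_1,g_2,g_3,g_4)$ be one of the two quadruples
\[ \bigl([x_1^2x_2],[x_1y_3^2],[x_2x_3y_3],[x_2y_1y_2]\bigr),\qquad
\bigl([x_1^2y_1],[x_1y_2y_3],[x_2x_3y_2],[y_1^2y_2]\bigr).\]
For the first we use $(420)$, $(114)'$, $(132)$, $(231)'$, and for the second $(411)$, $(132)'$, $(123)$, $(420)'$. In both cases we get
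\[ g_1+g_2=g_2+2g_3=g_3+g_4=g_4+4g_1=0 ,\]
so all $g_i$ vanish. With the cyclic shifts this accounts for $54$ of the $56$ coefficients. Finally $(222)$ and $(222)'$ become $[x_1x_2x_3]+[y_1y_2y_3]=0$ and $8[x_1x_2x_3]+[y_1y_2y_3]=0$. Hence $G=0$.
\end{proof}

\section{Descent}\label{sec_descent}

Let $E=\Q(\vartheta)$ with $\vartheta^4+\vartheta+1=0$, and let $\cO=\Z[\vartheta]$. The polynomial $T^4+T+1$ has prime discriminant $229$, has no real root, and is irreducible modulo $2$. Modulo $3$ it is the product of $T-1$ and the irreducible cubic $T^3+T^2+T-1$.

From now on $x_1,\dots,x_4$ denote the four conjugates of $x\in E$. Then $C$ and $N$ are forms with integer coefficients on the lattice $\cO$, and $N$ is the norm. The surface $S$ and the threefolds $X_Q$, for $Q$ a rational quadratic form on $E\oplus\Q$, are defined over $\Q$. They take the shape of Section~\ref{sec_geo} over any ring which splits $\cO$.

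Let $\Lambda$ be the ring obtained from $\Z$ by inverting all primes $p\equiv1\bmod3$. Since $229\equiv 1\bmod 3$, the algebra $\cO_\Lambda=\cO\otimes\Lambda$ is \'etale over $\Lambda$. If $Q$ has coefficients in $\Lambda$, then the four values $Q(e_i)$ are the conjugates of an element $\nu(Q)\in\cO_\Lambda$. The map $\nu$ is linear, depends only on $Q(x,0)$, and commutes with reduction modulo $3$. It sends the form $\Tr(ux^2)$ to $u$.

Write the elements of $\cO/3\cO=\F_{27}\times\F_3$ as $(y,z)$, let $\tau$ be the trace of $\F_{27}/\F_3$, and put
\[ Q_0=\tau(y)^2+z^2+\tau(y)w .\]
This form takes the value $1$ at all four nodes, so $\nu(Q_0)=1$. The following statement is checked in Section~\ref{sec_example}.

\begin{Prop}\label{mod3}
Every $\F_3$-line on $X_{Q_0}$ meets $\{w=0\}$ in a single point $P$, and $N(P)=-1$. There is an $\F_3$-line in the smooth locus of $X_{Q_0}$.
\end{Prop}

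\begin{Def}
A quadratic form $Q$ with coefficients in $\Lambda$ is called \emph{admissible} if $\nu(Q)$ is a unit of $\cO_\Lambda$ and $Q\equiv Q_0\bmod 3$.
\end{Def}

\begin{Prop}\label{noline}
If $Q$ is admissible, then $X_Q$ contains no line defined over $\Q$.
\end{Prop}
\begin{proof}
Suppose that $\ell$ is such a line. By Proposition~\ref{mod3}, applied to its reduction, $\ell$ meets $\{w=0\}$ in a single point $P$, and $d=N(P)$ lies in $-\Q_3^{*2}$. Since $E$ has no real place, $d>0$.

Let $p\equiv2\bmod3$. We apply Proposition~\ref{parity} over an unramified extension of $\Z_p$ which splits $\cO$, and find that $v_p(d)$ is even. Also $v_3(d)$ is even. So, up to a rational square, $d$ is a product of primes congruent to $1$ modulo $3$. Such a number is a square in $\Q_3$. Since $-1$ is not, this is a contradiction.
\end{proof}

It remains to find many admissible forms for which there are lines over all completions. We write
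\[ Q=q(x)+l(x)w+tw^2 \]
and choose $q$, $l$ and $t$ in this order. Let $q_0$ and $l_0$ be the corresponding parts of $Q_0$.

\begin{Lem}\label{chooseq}
The quadratic forms $q$ on $\cO_\Lambda$ with $q\equiv q_0\bmod3$ and $\nu(q)\in\cO_\Lambda^*$ are Zariski dense in the space of quadratic forms on $E$.
\end{Lem}
\begin{proof}
Every form over $\Lambda$ can be written uniquely as $\Tr(ux^2)+k$ with $u\in\cO_\Lambda$ and $\nu(k)=0$. The conditions say that $u$ is a unit congruent to $1$ modulo $3$, and that $k$ lies in a fixed coset of $3\ker\nu$. The coset is Zariski dense in $(\ker\nu)\otimes\C$. The permitted $u$ form a subgroup of finite index in $\cO_\Lambda^*$, so it suffices to show that $\cO_\Lambda^*$ is dense in the torus $(E\otimes\C)^*$.

Choose a prime $p\equiv1\bmod3$ which splits completely in $E$. Suitable powers of the four primes above $p$ are principal, and their generators are units of $\cO_\Lambda$. Taking $p$-adic valuations shows that no non-trivial character $\prod x_i^{n_i}$ is trivial on all four generators.
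\end{proof}

For fixed $q$ and $l$ we write $X_t$ instead of $X_Q$.

\begin{Lem}\label{choosel}
Let $\nu(q)\neq0$. For $l$ in a non-empty Zariski open set the following holds. The threefold $X_t$ is smooth for all but finitely many $t\in\C$, and for the other values its only singularity is one ordinary double point.
\end{Lem}
\begin{proof}
By Lemma~\ref{nodes} there are no singular points with $w=0$. The remaining ones are the critical points of $C+q+l$ on $\A^4$ with value $-t$. By generic smoothness of the gradient map of $C+q$, for general $l$ the critical points are finite in number and non-degenerate. Locally they are holomorphic functions $x(l)$, and the differential of the corresponding critical value with respect to $l$ is $x(l)$. Hence different critical points have different values for general $l$.
\end{proof}

Fix $q$ as in Lemma~\ref{chooseq}. Fix $l$ as in Lemma~\ref{choosel}, with coefficients in $\Lambda$ and with $l\equiv l_0\bmod 3$.

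\begin{Lem}\label{local}
For every real $t$ the threefold $X_t$ contains a real line. For every prime $p$ there is a non-empty open set $U_p\subset\Q_p$ such that $X_t$ contains a $\Q_p$-line for all $t\in U_p$. One can take $U_3=3\Z_3$, and $U_p\subset\Z_p$ for $p\equiv2\bmod3$.
\end{Lem}
\begin{proof}
For $p=3$ this follows from Propositions~\ref{mod3} and~\ref{fano} and Hensel's lemma.

If the decomposition group of a place, viewed as a subgroup of $S_4$, is a $2$-group, then it fixes one of the three diagonals. This line lies on every $X_t$. The argument covers the real place and the prime $2$. It also covers $229$, where the decomposition group normalizes a transposition.

We are left with the primes $p\geq5$ for which $\cO_p=\cO\otimes\Z_p=W\times\Z_p$, with $W$ unramified of degree three. The discriminant of $\cO_p$ is then a square. Let $\sigma(y)$ and $n(y)$ be the second and third elementary symmetric functions of the conjugates of $y\in W$, so that $C=n(y)+z\sigma(y)$ and $N=zn(y)$. The unimodular ternary form $\sigma$ takes the value $-1$ at some $y$, and then $(y,n(y))$ is a point of $S$ at which $N$ is the square of a unit. So the set $\Omega$ of integral points of $S$ with this property is non-empty. It is open and consists of smooth points, hence it is Zariski dense in $S$.

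Let $P\in\Omega$. It is a unit of $\cO_p$, and its inverse $\eta$ has trace zero. For $r\in\cO_p\otimes\Q_p$ we have
\[ C(sP+rP)=-N(P)\Tr(\eta r)\,s^2+N(P)\bigl(\Tr(\eta r^2)-\Tr(r)\Tr(\eta r)\bigr)s+C(rP).\]
Let $b$ be the polar form of $q$. The line through $(P,0)$ and $(rP,1)$ lies on $X_t$ if and only if
\begin{gather}
N(P)\Tr(\eta r)=q(P),\label{e1}\\
N(P)\bigl(\Tr(\eta r^2)-\Tr(r)\Tr(\eta r)\bigr)+b(P,rP)+l(P)=0,\label{e2}\\
t=-(C+q+l)(rP).\label{e3}
\end{gather}
The quadratic form $\Tr(\eta r^2)$ on $\cO_p$ is unimodular with square determinant, and $1$ is isotropic. Hence $\cO_p$ is an orthogonal sum $H\oplus H'$ of two hyperbolic planes with $1\in H$. Choose a solution $r_0$ of \eqref{e1} and put $r=r_0+r'$ with $r'\in H'\otimes\Q_p$. Then \eqref{e1} still holds, and in suitable coordinates $\xi_1,\xi_2$ on $H'$ equation \eqref{e2} becomes
\[ (\xi_1+\beta_1)(\xi_2+\beta_2)=\gamma .\]
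This has a solution for every value of $\xi_1+\beta_1$ in $\Z_p^*$. We obtain infinitely many lines through $P$, each lying on the threefold $X_t$ given by \eqref{e3}. If $p\equiv2\bmod3$, then $q$ and $l$ are integral. In that case we can take $r_0$ integral, and then $\beta_1,\beta_2,\gamma$ and all these values of $t$ lie in $\Z_p$.

By Proposition~\ref{fano} the lines on the finitely many singular $X_t$ form a variety of dimension two. So we can choose $P\in\Omega$ such that only finitely many of them meet $\{w=0\}$ exactly in $P$. One of our lines then lies on a smooth $X_t$. By Proposition~\ref{fano} and the implicit function theorem it deforms to all nearby values of $t$.
\end{proof}

\begin{Thm}\label{thm3}
For $q$ and $l$ as above there are infinitely many $t\in\Q$ such that $X_t$ is smooth, contains a line over every completion of $\Q$, and contains no rational line. The cubic threefolds obtained in this way are Zariski dense.
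\end{Thm}
\begin{proof}
Let $m$ be a common denominator of $q$ and $l$, and consider the family $X_t$ over the $t$-line $\A^1_{\Z[1/m]}$. Let $F^\circ$ be the open subscheme of its Fano scheme consisting of the lines in the smooth locus. By Proposition~\ref{fano} and Lemma~\ref{choosel}, $F^\circ$ is smooth over the base, and its fibres over $\A^1_\Q$ are non-empty and geometrically irreducible. This property is constructible \cite[9.7.7]{EGA}, so it holds for all fibres in all but finitely many characteristics. By the Lang--Weil estimates \cite{LW} and Hensel's lemma there is a finite set of primes $\Sigma$, containing $3$, such that $X_t$ has a $\Q_p$-line whenever $p\notin\Sigma$ and $t\in\Z_p$.

By the Chinese remainder theorem there are infinitely many $t\in\Q$ with $t\in U_p$ for $p\in\Sigma$ and $t\in\Z_p$ for $p\notin\Sigma$. For these $t$ the threefold $X_t$ has lines over all completions, and with finitely many exceptions it is smooth. Moreover $t\in3\Lambda$, so $Q$ is admissible and Proposition~\ref{noline} applies.

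The permitted forms $q$ are Zariski dense by Lemma~\ref{chooseq}. For each of them so are the permitted $l$, and for each pair so are the permitted $t$. Hence the resulting forms $Q$ are Zariski dense. The last assertion now follows from Proposition~\ref{dom3}.
\end{proof}

\section{A Brauer class on the Fano variety of a cubic fourfold}\label{sec_brauer}

Fix a number field $K$. Let $M$ and $M'$ be symmetric $3\times3$ matrices of linear forms in six variables, and let
\[ X=\{\det M=\det M'\}\subset\Ps^5 .\]
By Proposition~\ref{dom4} this cubic is smooth for general $(M,M')$, and we assume that this is the case. On a line $\ell\subset X$ the two matrices restrict to two pencils of conics with the same determinant.

\begin{Def}
A line $\ell\subset X$ is called \emph{regular} if $\det M|_\ell\neq0$ and if $M$ and $M'$ have rank at least two at every geometric point of $\ell$.
\end{Def}

\begin{Lem}\label{codim}
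For general $(M,M')$ the lines which are not regular have codimension at least two in $F(X)$, and on a general line $\det M$ has three distinct zeros.
\end{Lem}
\begin{proof}
Symmetric $3\times 3$ matrices of binary linear forms are parametrized by $\A^{12}$. The members of a pencil of singular conics have a common singular point or a common line. Both conditions define subsets of dimension $2+6=8$ in $\A^{12}$. Thus the zero fibre of the homogeneous map $\det:\A^{12}\to\A^4$ has dimension $8$, and all its fibres have dimension at most $8$.

The pencils with a member of rank at most one form a set of dimension at most $1+3+6=10$. So, among the pairs of pencils with equal determinant, the non-regular ones form a set of dimension at most $18$ in $\A^{24}$. Those whose determinant has a multiple zero form a set of dimension at most $3+8+8=19$.

For each line in $\Ps^5$, restriction maps the space of pairs $(M,M')$ linearly onto $\A^{24}$. Hence for general $(M,M')$ the two corresponding sets of lines have codimension at least $6$ and $5$ in the $8$-dimensional Grassmannian. Since $\dim F(X)=4$, the lemma follows.
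\end{proof}

Let $U\subset F(X)$ be the open set of regular lines, and put
\[ Z=\{(\ell,P):\ \ell\in U,\ P\in\ell,\ \det M(P)=0\}. \]
The projection $Z\to U$ is finite and flat of degree three. At each point of $Z$ the conics $M(P)$ and $M'(P)$ have rank exactly two. Their pairs of components define two \'etale double covers, that is, classes $\chi,\chi'\in H^1(Z,\Z/2)$. Let $(\chi,\chi')\in\Br(Z)$ be the image of their cup product. Its corestriction \cite[Section 3.8]{CTS} is a class $\alpha\in\Br(U)$ with $2\alpha=0$, and the formation of $\alpha$ commutes with base change.

\begin{Prop}\label{alpha}
For general $(M,M')$ the class $\alpha$ extends to $\Br(F(X))$. If $\ell$ is a regular $K$-line on which $\det M$ has three distinct rational zeros $P_1,P_2,P_3$, then
\[ \alpha(\ell)=\sum_{i=1}^3\bigl(\chi(P_i),\chi'(P_i)\bigr)\in\Br(K).\]
Here a conic $a_1T_1^2+a_2T_2^2$ of rank two has class $-a_1a_2\in K^*/K^{*2}$.
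\end{Prop}
\begin{proof}
The first statement follows from Lemma~\ref{codim}, because the Brauer group of a smooth variety does not change when a subset of codimension two is removed \cite[Section 3.7]{CTS}. The second is base change to the point $\ell$.
\end{proof}

Choose $u,v\in K^*$ such that the quaternion class $(u,v)\in\Br(K)$ is non-zero. The pencils
\begin{gather*}
D_1=D_1'=\diag(s,\,t,\,s+t),\\
D_2=\diag\bigl(us,\,t,\,u^{-1}(s+t)\bigr),\qquad D_2'=\diag\bigl(-vs,\,-vt,\,v^{-2}(s+t)\bigr)
\end{gather*}
all have determinant $st(s+t)$. In coordinates $s_1,t_1,s_2,t_2,w_1,w_2$ we consider
\begin{align*}
M&=g_1^{\top}D_1(s_1,t_1)g_1+g_2^{\top}D_2(s_2,t_2)g_2+w_1A_1+w_2A_2,\\
M'&=h_1^{\top}D_1'(s_1,t_1)h_1+h_2^{\top}D_2'(s_2,t_2)h_2+w_1B_1+w_2B_2,
\end{align*}
where $g_i,h_i\in\SL_3$ and $A_i,B_i$ are symmetric. These pairs are parametrized by the $K$-rational variety $\cP=\SL_3^4\times\A^{24}$. Each of the resulting cubics contains the lines $\ell_1$ and $\ell_2$ with coordinates $(s_1,t_1)$ and $(s_2,t_2)$, and both lines are regular.

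\begin{Lem}\label{domP}
Over $\C$ a general pair $(M,M')$ comes from a point of $\cP$ after a linear change of coordinates.
\end{Lem}
\begin{proof}
Two general lines on $X$ are disjoint, and by Lemma~\ref{codim} the form $\det M$ has three distinct zeros on each of them. We can therefore choose coordinates in which they are $\ell_1$ and $\ell_2$, with $\det M|_{\ell_i}=s_it_i(s_i+t_i)$.

A pencil with determinant $st(s+t)$ can be diagonalized. Rescaling the basis vectors turns it into $D_1$. The base change has determinant $\pm1$, and after multiplying by $-1$ if necessary it lies in $\SL_3$. So all such pencils form a single $\SL_3(\C)$-orbit.
\end{proof}

\begin{Thm}\label{thm4}
There is a Zariski dense set of points in $\cP(K)$ for which $X$ is smooth, $\Pic(F(X)_{\overline K})\cong\Z$, and $\alpha$ is a transcendental element of $\Br(F(X))$ which obstructs weak approximation. The corresponding cubic fourfolds are Zariski dense.
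\end{Thm}
\begin{proof}
By Lemma~\ref{domP} and Proposition~\ref{dom4} the variety $\cP$ dominates the moduli space. Moreover, on a dense open subset of $\cP$ the cubic $X$ is smooth and Proposition~\ref{alpha} applies.

The Fano variety of a very general cubic fourfold has Picard group $\Z$ \cite{BeDo}. In a smooth projective family over a number field, the rational points of the base at which the geometric Picard number jumps form a thin set (see \cite{Te} and \cite[Th\'eor\`eme 5.2]{An}). By Hilbert's irreducibility theorem the points of $\cP(K)$ with $\Pic(F(X)_{\overline K})\cong\Z$ are therefore Zariski dense. Take such a point.

We evaluate $\chi$ and $\chi'$ at $s=0$, $t=0$ and $s+t=0$. On $\ell_1$ both take the values $-1,-1,1$. On $\ell_2$ the values of $\chi$ are $-u,-1,u$, and those of $\chi'$ are $v,v,1$. Hence
\[ \alpha(\ell_1)=2\,(-1,-1)=0,\qquad \alpha(\ell_2)=(-u,v)+(-1,v)=(u,v)\neq0 .\]
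So $\alpha$ does not come from $\Br(K)$. Since $H^1(K,\Pic(F(X)_{\overline K}))=H^1(K,\Z)=0$, the Hochschild--Serre spectral sequence shows that $\alpha$ remains non-zero over $\overline K$.

Finally, choose a place at which $(u,v)$ is non-zero. Consider the adelic point which equals $\ell_2$ at this place and $\ell_1$ at all others. The local invariants of $\alpha$ at this point add up to $1/2$. By the reciprocity law it is not in the closure of $F(X)(K)$.
\end{proof}

\section{A cubic threefold over $\F_3$}\label{sec_example}

We now prove Proposition~\ref{mod3} by finding all $\F_3$-lines on $X_{Q_0}$. Write $\F_{27}=\F_3(\theta)$ with $\theta^3=\theta+1$, and $y=a+b\theta+c\theta^2$. The elementary symmetric functions of the conjugates of $y$ are
\begin{gather*}
\tau=-c,\qquad \sigma=ac+c^2-b^2,\\ n=a^3+b^3+c^3-a^2c+ac^2-ab^2-bc^2 .
\end{gather*}
We have $C=n+z\sigma$ and $N=zn$, and $X_{Q_0}$ is defined by
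\[ f=n+z\sigma+w(c^2+z^2-cw).\]
An $\F_3$-line in $S$ would meet the plane $z=0$ in a non-trivial zero of the norm form $n$. Hence there is no such line, and every $\F_3$-line on $X_{Q_0}$ has one point $P$ on $S$ and three rational points with $w=1$. As vectors $(a,b,c,z)$ these three points add up to zero.

On rational points with $w=1$ the function $f$ is given by
\[
\begin{array}{lll}
c=0: & z^2-b^2z+a+b-ab^2, &\\
c=1: & z^2+(1+k)z+1-k-k^2, & k=a-b^2,\\
c=-1: & z^2+(1-k)z+(1+k)^2, & k=a+b^2.
\end{array}
\]
Its zeros $(a,b,c,z)$ are therefore the following eighteen points, where each letter runs through $\F_3$:
\[
\begin{array}{ll}
c=0: & (-z^2,0,0,z),\quad (a,1,0,-1),\\
c=1: & (b^2,b,1,1),\\
c=-1: & (-b^2,b,-1,1),\quad(-b^2-1,b,-1,1),\quad(-b^2-1,b,-1,0).
\end{array}
\]

Suppose first that $c$ is constant on the line. Then $P=(a,b,0,z)$, and $z\neq0$ because $n$ has no non-trivial zero. So $z$ takes all three values on the line, which by the list forces $c=0$. The points with $z=0$ and $z=1$ must be $(0,0,0,0)$ and $(-1,0,0,1)$. The third point is then $(1,0,0,-1)$, which is not in the list.

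Hence $c$ takes all three values. Write the points with $c=\pm1$ as $(b^2,b,1,1)$ and $(-b'^2-\epsilon,b',-1,z')$, where $(\epsilon,z')$ is one of $(0,1)$, $(1,1)$, $(1,0)$. The third point is
\[ (b'^2-b^2+\epsilon,\ -b-b',\ 0,\ -1-z').\]
If $b+b'=0$, the list requires $\epsilon=-(1+z')^2=-1$, which is false. So $b+b'=-1$ and $z'=0$, and therefore $\epsilon=1$. This leaves three possibilities, one for each $b$. Subtracting the third point from the first gives
\[ P=\bigl((b-1)^2,\ b-1,\ 1,\ -1\bigr), \]
that is, $y=(\theta+1-b)^2$ and $z=-1$. The element $\theta+1-b$ is conjugate to $\theta$ and has norm $1$. Thus $N(P)=zn(y)=-1$ in all cases.

For $b=1$ we get the line $(a,b,c,z,w)=(w,w,s,-s-w,w)$, and substitution shows that it lies on $X_{Q_0}$. Along this line
\[ \partial f/\partial a=-w^2,\qquad \partial f/\partial z=s^2-sw .\]
These two forms have no common zero, so the line lies in the smooth locus. This proves Proposition~\ref{mod3}.

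\begin{Rem}
The cubic $X_{Q_0}$ contains exactly three $\F_3$-lines. They are permuted by the automorphism $y\mapsto y^3$. Cubic threefolds over $\F_3$ with no line at all are given in \cite{DLR}. For our purpose lines have to exist, but all of them must meet $S$ in points where $N$ is not a square.
\end{Rem}

\end{document}
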